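\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Ac{\mathcal{A}}
\def\Ic{\mathcal{I}}
\def\la{\lambda}
\def\de{\delta}
\def\ind{\mathbf{1}}
\def\dd{\,\mathrm{d}}
\def\fpi{\varphi_\pi}
\def\Hupp{\overline{H}}
\def\Hlow{\underline{H}}
\DeclareMathOperator{\VP}{VP}
\DeclareMathOperator{\VPcnt}{VP_{cnt}}
\DeclareMathOperator{\VPfull}{VP_{full}}
\DeclareMathOperator{\VPcl}{\overline{VP}}

\title{A short proof of the entropy formula for graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harangi, Niu, and Bai extended K\"orner's graph entropy to graphons and to systems of measurable sets. Their main theorem expresses the entropy as a minimum over the closed vertex-packing set, provided that the chromatic number is finite and the reciprocal of the minimizer is square-integrable.

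We give a short, self-contained proof, built from a greedy covering and two estimates for a minimizing sequence. It does not need square-integrability. One more lemma removes the assumption on the chromatic number from the entropy formula, which shows that the entropy always exists.
\end{abstract}

\maketitle

\section{Introduction}

Consider a source that produces independent letters from a finite alphabet, each with distribution $\pi$. By Shannon's source coding theorem, it takes roughly $e^{\ell H(\pi)}$ codewords to encode most strings of length $\ell$. Fewer may suffice if the receiver is allowed to confuse certain letters.

\subsection{From graphs to graphons}
K\"orner \cite{korner} modeled this situation by a graph on the alphabet, with edges joining the letters that must be told apart. The optimal rate is called the \emph{graph entropy}. Csisz\'ar, K\"orner, Lov\'asz, Marton, and Simonyi \cite{cklms} showed that it is the minimum of $\sum_x -\pi(x)\log a_x$ over the convex hull of the indicator vectors of the independent sets.

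Harangi, Niu, and Bai \cite{hnb} replaced the alphabet by a probability space $(\Omega,\Ac,\pi)$ and the graph by a \emph{graphon}, that is, a symmetric measurable function $W\colon\Omega^2\to[0,1]$. Following \cite{hr}, a measurable set $J$ is called \emph{independent} if $W$ vanishes a.e.\ on $J\times J$, and $W$ has \emph{finite chromatic number} if finitely many such sets cover $\Omega$. The \emph{graphon entropy} $H(W,\pi)$ is the exponential growth rate of the number of products of independent sets needed to cover most of $\Omega^\ell$.

\subsection{The entropy formula}
Let $\VP(W)$ be the convex hull of the indicator functions of the independent sets, and let $\VPcl(W)$ be its $L_1$-closure. For a measurable $a\colon\Omega\to[0,1]$ put
\[ \fpi(a)=\int_\Omega -\log a\dd\pi\in[0,\infty]. \]

\begin{introthm}\label{thm:intro_main}
Let $W$ have finite chromatic number. Then $\fpi$ has an a.e.\ unique minimizer $a$ in $\VPcl(W)$. It satisfies $\int_J (1/a)\dd\pi\le1$ for every independent set $J$, and
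\[ H(W,\pi)=\fpi(a)=\inf_{\VP(W)}\fpi . \]
\end{introthm}

This is the main theorem of \cite{hnb} with one hypothesis deleted. There, the inequality for $1/a$ and the value of $H(W,\pi)$ are obtained only when $1/a\in L_2(\pi)$, and the need for this condition is left open. The condition can fail even for bipartite graphons (Example~\ref{ex:matching}).

Our aim is a simple proof of Theorem~\ref{thm:intro_main}. The same tools also give the following.

\begin{introthm}\label{thm:intro_general}
The entropy of every graphon exists, and $H(W,\pi)=\inf_{\VPcl(W)}\fpi$.
\end{introthm}

As in \cite{hnb}, we work with arbitrary set systems. In that setting the second theorem answers Question~2.4 of \cite{hnb} and leads to a proof of its Conjecture~6.16.\footnote{Statement numbers refer to the arXiv version of \cite{hnb}.}

\subsection{Comparison with the original proof}
To our knowledge, the only earlier proof of the formula is the one in \cite{hnb}. It first compares the infima over $\VP$ and $\VPcl$ by a mixing and Lipschitz argument. It then finds the minimizer using $L_2$-convergence and semicontinuity, and derives the optimality condition from a second-order expansion. Finally, it covers $\Omega^\ell$ by random boxes. We make three changes.
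\begin{itemize}
\item We take the limit of $\log a_n$, rather than of $a_n$, along a minimizing sequence. Since $\fpi$ is linear in $\log a$, both the comparison of infima and the semicontinuity step disappear.
\item We perturb the $n$-th term of that sequence by a step of size about $1/n$. A single use of Fatou's lemma then gives the optimality condition on the whole closure. There is no second-order term, and hence no $L_2$ hypothesis.
\item We choose the boxes greedily. This needs no random construction and applies directly to the minimizer, so one typical set serves for both bounds.
\end{itemize}
Apart from the weak law of large numbers and Jensen's inequality, the proof of Theorem~\ref{thm:intro_main} uses only basic integration theory.

\subsection{Related arguments in the literature}
The ingredients have precedents, and our contribution is to shorten them and bring them to this problem. The statement of Lemma~\ref{lem:min} is essentially Li's theorem on reverse information projections \cite[Theorem 4.3]{li}; see also \cite[Theorem 1]{lgh}. We prove it in full. The Jensen estimate in its first step is due, in an equivalent form involving an auxiliary metric, to Lardy, Gr\"unwald, and Harremo\"es \cite[Appendix A]{lgh}. Its second step is a diagonal version of the Fatou argument for log-optimal portfolios; see \cite[Proposition 2.4]{lrr}.

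Greedy constructions go back to Feinstein \cite{feinstein} in coding, and Lov\'asz \cite{lovasz} compared greedy covers with fractional ones. Our lower bound is a condensed form of the argument in \cite[Section 3.2]{hnb}.

\subsection*{Outline of the paper}
Definitions and precise statements are collected in Section~\ref{sec:def}. Sections~\ref{sec:bounds} and~\ref{sec:main} form the entire proof of the main result. The remaining two sections are supplements: Section~\ref{sec:infinite} treats infinite chromatic number, and Section~\ref{sec:example} gives an example.

\section{Definitions and statements}\label{sec:def}

\subsection{The covering problem}
Fix a probability space $(\Omega,\Ac,\pi)$ and a \emph{system}, meaning a nonempty family $\Ic\subseteq\Ac$. A \emph{box} is a set $J_1\times\dots\times J_\ell\subseteq\Omega^\ell$ with all $J_i\in\Ic$. Logarithms are natural.

\begin{definition}[\cite{hnb}]
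For $0<\la<1$, let $N_\ell(\la)$ be the least number of boxes whose union has $\pi^\ell$-measure at least $1-\la$, or $\infty$ if no finite number suffices. Put
\[ \Hlow_\la=\liminf_{\ell\to\infty}\frac{\log N_\ell(\la)}{\ell},\qquad
   \Hupp_\la=\limsup_{\ell\to\infty}\frac{\log N_\ell(\la)}{\ell}. \]
If these quantities have one common value for all $\la$, then the \emph{entropy} $H(\Ic,\pi)$ exists and equals that value. We write $\chi(\Ic)<\infty$ if finitely many members of $\Ic$ cover $\Omega$ up to a null set.
\end{definition}

When $\Ic$ consists of the independent sets of $W$, this is the definition of $H(W,\pi)$. Theorems~\ref{thm:intro_main} and~\ref{thm:intro_general} are therefore special cases of Theorems~\ref{thm:main} and~\ref{thm:general} below.

\subsection{Bounds}
Let $\VP$ and $\VPcnt$ be the sets of finite and of countable convex combinations of the functions $\ind_J$, $J\in\Ic$. For a set $C$ of measurable functions $\Omega\to[0,1]$, let $\overline C$ be its $L_1$-closure among such functions. Equivalently, $\overline C$ consists of the a.e.\ limits of sequences from $C$. Finally, let $K$ be the set of measurable $a\colon\Omega\to(0,1]$ such that
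\[ \int_J\frac1a\dd\pi\le1\quad\text{for every }J\in\Ic. \]

\begin{theorem}\label{thm:bounds}
Let $a\colon\Omega\to(0,1]$ be measurable with $\fpi(a)<\infty$, and let $0<\la<1$.
\begin{enumerate}[(i)]
\item If $a\in K$, then $\Hlow_\la\ge\fpi(a)$.
\item If $a\in\VPcl$, then $\Hupp_\la\le\fpi(a)$.
\end{enumerate}
\end{theorem}

\subsection{Matching bounds}
The main result strengthens \cite[Theorem 2.15]{hnb}.

\begin{theorem}\label{thm:main}
If $\chi(\Ic)<\infty$, then $\fpi$ has an a.e.\ unique minimizer $a$ in $\VPcl$. It can be chosen in $K$, and for every $0<\la<1$,
\[ \Hlow_\la=\Hupp_\la=\fpi(a)=\min_{\VPcl}\fpi=\inf_{\VP}\fpi . \]
\end{theorem}

If $\chi(\Ic)=\infty$, then each function in $\VP$ vanishes on a set of positive measure, so $\inf_{\VP}\fpi=\infty$. Countable combinations are the right substitute.

\begin{theorem}\label{thm:general}
For every system $\Ic$ the entropy exists, and
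\[ H(\Ic,\pi)=\sup_K\fpi=\inf_{\VPcl}\fpi=\inf_{\VPcnt}\fpi . \]
If this value is finite, then $\fpi$ has an a.e.\ unique minimizer in $\VPcl$, which can be chosen in $K$.
\end{theorem}

\section{Proofs of the bounds}\label{sec:bounds}

We prove Theorem~\ref{thm:bounds}. Write $h=\fpi(a)$, $P=\pi^\ell$, and $A(x)=a(x_1)\cdots a(x_\ell)$. Fix $\de>0$ and let
\[ T=\big\{x\in\Omega^\ell : e^{-\ell(h+\de)}\le A(x)\le e^{-\ell(h-\de)}\big\}. \]
The weak law of large numbers, applied to the integrable function $\log a$, gives $P(T^c)\to0$ as $\ell\to\infty$.

\subsection{Lower bound}
Let $a\in K$. Every box $B=J_1\times\dots\times J_\ell$ satisfies
\[ e^{\ell(h-\de)}P(B\cap T)\le\int_B\frac1A\dd P=\prod_{i=1}^\ell\int_{J_i}\frac1a\dd\pi\le1 . \]
So if $N$ boxes cover a set of measure at least $1-\la$, then $Ne^{-\ell(h-\de)}\ge1-\la-P(T^c)$. Thus $\Hlow_\la\ge h-\de$, and $\de$ was arbitrary. \qed

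\subsection{Upper bound}
Let $a\in\VPcl$ and put $\eta=e^{-\ell(h+2\de)}$. Choose boxes one at a time, for as long as some box adds more than $\eta$ to the measure covered. This stops after at most $1/\eta$ choices, and the uncovered set $U$ then satisfies $P(U\cap B)\le\eta$ for every box $B$.

Take $a_n\in\VP$ with $a_n\to a$ a.e. Multiplying out shows that $A_n(x)=a_n(x_1)\cdots a_n(x_\ell)$ is a convex combination of indicator functions of boxes. Hence $\int_UA_n\dd P\le\eta$, and bounded convergence gives $\int_UA\dd P\le\eta$. Therefore
\[ P(U)\le P(T^c)+e^{\ell(h+\de)}\int_UA\dd P\le P(T^c)+e^{-\ell\de}, \]
which is less than $\la$ for large $\ell$. Thus $\Hupp_\la\le h+2\de$, and again $\de$ was arbitrary. \qed

\section{Proof of the main result}\label{sec:main}

The two bounds meet at any function in $\VPcl\cap K$ for which $\fpi$ is finite. The next lemma supplies one.

\subsection{The minimizer}

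\begin{lemma}\label{lem:min}
Let $C$ be a convex set of measurable functions $\Omega\to[0,1]$ with $h=\inf_C\fpi<\infty$. Then there is an $a\in\overline C$, with values in $(0,1]$, such that
\begin{enumerate}[(i)]
\item $\fpi(a)=h$;
\item $\int(b/a)\dd\pi\le1$ for every $b\in\overline C$;
\item if $b\in\overline C$ and $\fpi(b)\le h$, then $b=a$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a_n\in C$ with $\fpi(a_n)\le h+1/n^2$, and put $f_n=\log a_n\in L_1(\pi)$.

(i) Almost everywhere we have
\[ \frac{a_m+a_n}{2}=\sqrt{a_ma_n}\,\cosh\frac{|f_m-f_n|}{2}, \]
and the left-hand side belongs to $C$. Take logarithms, integrate, and apply Jensen's inequality to the convex function $\log\cosh$:
\[ \log\cosh\frac{\|f_m-f_n\|_1}{2}
\le\frac{\fpi(a_m)+\fpi(a_n)}{2}-\fpi\Big(\frac{a_m+a_n}{2}\Big)
\le\frac1{2m^2}+\frac1{2n^2}. \]
So $(f_n)$ is Cauchy in $L_1$ and converges to some $f\colon\Omega\to(-\infty,0]$. Passing to a subsequence, which preserves the bound on $\fpi(a_n)$, we may assume that $f_n\to f$ a.e. Then $a=e^f$ lies in $\overline C$, and $\fpi(a)=\lim\fpi(a_n)=h$.

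(ii) Take $b_n\in C$ with $b_n\to b$ a.e. Since $(na_n+b_n)/(n+1)\in C$,
\[ h\le\fpi\Big(\frac{na_n+b_n}{n+1}\Big)
=\fpi(a_n)+\log\Big(1+\frac1n\Big)-\int\log\Big(1+\frac{b_n}{na_n}\Big)\dd\pi . \]
Using $\fpi(a_n)\le h+1/n^2$ and $\log(1+1/n)\le1/n$, we obtain
\[ \int n\log\Big(1+\frac{b_n}{na_n}\Big)\dd\pi\le1+\frac1n . \]
The integrand is nonnegative and tends to $b/a$ a.e., so Fatou's lemma gives (ii).

(iii) Here $b>0$ a.e., and (i) and (ii) give
\[ \int\Big(\frac ba-1-\log\frac ba\Big)\dd\pi\le\fpi(b)-h\le0 . \]
The integrand is positive wherever $b\ne a$ and zero elsewhere, so $b=a$ a.e.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If $J_1,\dots,J_r\in\Ic$ cover $\Omega$ up to a null set, then the average of their indicator functions is at least $1/r$ a.e. Hence $\inf_{\VP}\fpi\le\log r$, and Lemma~\ref{lem:min} applies to $C=\VP$. By (i) and (iii), the resulting $a$ is the a.e.\ unique minimizer in $\VPcl$, and $\fpi(a)=\inf_{\VP}\fpi$. Taking $b=\ind_J$ in (ii) shows that $a\in K$. Theorem~\ref{thm:bounds} now gives $\Hlow_\la=\Hupp_\la=\fpi(a)$. \qed

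\begin{remark}
It is stated in \cite[Remark 2.16]{hnb} that the optimality condition can fail for a general convex set if $1/a\notin L_2(\pi)$. By Lemma~\ref{lem:min}, this can happen only when $\fpi$ is infinite on the whole set.
\end{remark}

\section{Infinite chromatic number}\label{sec:infinite}

The assumption $\chi(\Ic)<\infty$ was used only to find a function with $\fpi<\infty$. We now show that such a function exists unless the lower bound is already infinite. Put
\[ s=\sup\{\fpi(a) : a\in K,\ \fpi(a)<\infty\}, \]
and note that the constant function $1$ belongs to $K$.

\subsection{A combination with finite cost}

\begin{lemma}\label{lem:finite}
If $s<\infty$, then $\fpi(g)<\infty$ for some $g\in\VPcnt$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $p_k=\inf_{b\in\VP}\pi(b<e^{-k})$. We first show that $\sum_kp_k<\infty$.

Fix $m\ge1$, put $t=e^{-m}$, and apply Lemma~\ref{lem:min} to $C=\{(1-t)b+t : b\in\VP\}$, on which $\fpi\le m$. The resulting minimizer lies in $K$, because $(1-t)\ind_J+t\ge\ind_J$. Hence $\inf_C\fpi\le s$, and there is a $b\in\VP$ such that $c=(1-t)b+t$ satisfies $\fpi(c)\le s+1$.

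If $1\le k\le m$ and $b(x)<e^{-k}$, then $c(x)<2e^{-k}<e^{1-k}$. For each $x$, the number of such $k$ is therefore at most $1-\log c(x)$. Integrating, we get
\[ \sum_{k=1}^mp_k\le\sum_{k=1}^m\pi(b<e^{-k})\le1+\fpi(c)\le s+2 , \]
a bound independent of $m$.

Now choose $b_k\in\VP$ with $\pi(b_k<e^{-k})\le p_k+2^{-k}$, and let $g=\sum_{k\ge1}2^{-k}b_k\in\VPcnt$. Wherever $b_k\ge e^{-k}$ we have $g\ge e^{-2k}$. Consequently,
\[ \fpi(g)=\int_0^\infty\pi(-\log g>u)\dd u\le2+2\sum_{k\ge1}(p_k+2^{-k})<\infty. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
For $a\in K$ and $b\in\VPcl$, linearity and Fatou's lemma give $\int(b/a)\dd\pi\le1$. Integrating $-\log a\le-\log b+b/a-1$ then yields $\fpi(a)\le\fpi(b)$. Since $\VP\subseteq\VPcnt\subseteq\VPcl$, it follows that
\begin{equation}\label{eq:chain}
s\le\sup_K\fpi\le\inf_{\VPcl}\fpi\le\inf_{\VPcnt}\fpi .
\end{equation}
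Also, $\Hlow_\la\ge s$ by Theorem~\ref{thm:bounds}. This settles the case $s=\infty$.

If $s<\infty$, then Lemma~\ref{lem:finite} allows us to apply Lemma~\ref{lem:min} to $C=\VPcnt$, whose closure is $\VPcl$. We obtain the a.e.\ unique minimizer $a$ in $\VPcl$, with $a\in K$ and $\inf_{\VPcnt}\fpi=\fpi(a)\le s$. So equality holds throughout \eqref{eq:chain}, and Theorem~\ref{thm:bounds} gives $H(\Ic,\pi)=\fpi(a)$. \qed

\begin{remark}
The paper \cite{hnb} also considers the set $\VPfull\supseteq\VPcnt$ of expectations $b=\mathbb E\,\ind_J$. Here $J\in\Ic$ is random, and $(J,x)\mapsto\ind_J(x)$ is measurable for the completed product measure. For every $g\in L_\infty(\pi)$, Fubini's theorem gives
\[ \int gb\dd\pi\le\sup_{J\in\Ic}\int_Jg\dd\pi . \]
By the Hahn--Banach separation theorem in $L_1$, this forces $b\in\VPcl$, up to a null set. Thus $\VPfull$ has closure $\VPcl$, and Theorem~\ref{thm:general} gives
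\[ H(\Ic,\pi)=\inf_{\VPfull}\fpi=\inf_{\VPcnt}\fpi . \]
If $\chi(\Ic)<\infty$, this value is finite and equals $\inf_{\VP}\fpi$ by Theorem~\ref{thm:main}. This proves \cite[Conjecture 6.16]{hnb}, and it also covers the $\VPfull$ variant of the main theorem in \cite[Remark 2.16]{hnb}.
\end{remark}

\section{An example}\label{sec:example}

We close with a graphon to which Theorem~\ref{thm:intro_main} applies although $1/a\notin L_2(\pi)$.

\begin{example}\label{ex:matching}
Let $\Omega=\{x_k,y_k : k\ge1\}$, with $\pi(x_k)=4^{-k}$ and $\pi(y_k)=2^{-k}-4^{-k}$. Let $W$ be the $0$--$1$ graphon of the matching with edges $x_ky_k$, so that the chromatic number is $2$. The sets $J_m=\{x_k : k<m\}\cup\{y_k : k\ge m\}$ are independent, and $a=\sum_{m\ge1}2^{-m}\ind_{J_m}\in\VPcl$ has
\[ a(x_k)=2^{-k},\qquad a(y_k)=1-2^{-k}. \]
Thus $\pi/a$ equals $2^{-k}$ at both ends of the $k$-th edge. An independent set contains at most one end of each edge, so $a\in K$, and $a$ is the minimizer by \eqref{eq:chain}. However,
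\[ \int\frac1{a^2}\dd\pi\ge\sum_{k\ge1}4^{-k}\cdot4^k=\infty . \]
\end{example}

\end{document}
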